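# Relativistic drag on black holes from scalar dark matter of any mass and cloud size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive one expression for the steady drag on a Schwarzschild black hole of mass $M$ crossing a scalar field cloud of radius $r\gg M$. The drag coefficient is the sum of a Newtonian term, which carries the dependence on $r$, and a convergent strong-field series. The remainder is $O[(M/r)\ln(r/M)]$, uniformly in the scalar mass and the velocity. We then evaluate the series one order beyond the known wave and particle limits. For light scalars we find a closed-form correction that exceeds the accretion force at low speed, and we show that absorption can reduce the drag. For heavy scalars the first correction to the geodesic force is purely oscillatory, and we give its amplitude and phase. We also obtain the next-to-leading force in small clouds of light scalars.

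## I. Introduction

If dark matter consists of light bosons, it acts on compact objects as a classical wave [1]. A black hole (BH) crossing such a medium is slowed by the pull of its wake, known as dynamical friction (DF) [2], and by the momentum it absorbs. Both effects depend on the boson mass, which could therefore be measured from the dephasing of an extreme mass-ratio inspiral [3].

Hui et al. [1] computed the Newtonian DF, and Unruh [4] the low-frequency absorption. Vicente and Cardoso [5] obtained the relativistic force at leading order for low and high frequencies, with a cutoff in angular momentum. Dyson et al. [6] evaluated the partial-wave force numerically for spinning BHs.

The most complete analytic account is that of Traykova et al. [7], who compared three limiting expressions with simulations. They had no expression for small clouds of heavy scalars, and for intermediate masses they proposed an empirical mixture of the limits. Their formulas remain the benchmark for simulations [8]. Current forecasts join the two regimes by taking the smaller of the wave and particle cross sections [3].

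In this work we obtain a formula that covers all masses and cloud sizes, Eq. (9). We also derive the first correction to each of the three limiting expressions, Eqs. (12), (15) and (17). The mode sum (7) is exact. The expansions rest on matched asymptotics and uniform WKB theory; we estimate the order of each remainder but not its numerical constant. No simulations were performed.

We set $G=c=1$ and use the mostly positive signature. The scalar mass is $\hbar\mu$. In estimates, $\lesssim$ hides a constant independent of $\mu$, $v$, $r$ and the mode number.

## II. Theory

As in Ref. [7], the medium is a complex test field obeying $(\Box_g-\mu^2)\varphi=0$, with

$$T_{\mu\nu}=\nabla_{(\mu}\varphi^*\nabla_{\nu)}\varphi-\tfrac12 g_{\mu\nu}\left(\nabla_\delta\varphi^*\nabla^\delta\varphi+\mu^2|\varphi|^2\right).$$

In the BH frame, a medium of rest-mass density $\rho$ and speed $v$ is a wave incident along $+z$. Its amplitude is $\sqrt\rho/\mu$, its frequency is $\omega=\gamma\mu$ with $\gamma=(1-v^2)^{-1/2}$, and its wavenumber is $k=\omega v$. We use the parameters

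$$\bar\alpha=M\omega,\qquad \kappa=Mk,\qquad \beta=\bar\alpha\,\frac{1+v^2}{v},\qquad \Lambda=2kr,$$

together with

$$Z=\frac{2\pi\beta}{1-e^{-2\pi\beta}},\qquad N^2(r)=k^2r^2+2k\beta r .$$

The Sommerfeld factor $Z$ is comparable to $1+\beta$. The quantity $N$ is the largest angular momentum that reaches radius $r$ in the Newtonian problem.

## III. Coordinate system

We work in isotropic coordinates, $ds^2=-A\,dt^2+B\,d\mathbf x^2$, with

$$A=\left(\frac{1-M/2r}{1+M/2r}\right)^2,\qquad B=\left(1+\frac M{2r}\right)^4 .$$

In terms of flat-space operators, the field equation is

$$\nabla\cdot(h\nabla\varphi)+hp^2\varphi=0,\qquad h=1-\frac{M^2}{4r^2},\qquad p^2=B\left(\frac{\omega^2}{A}-\mu^2\right).$$

Expand $\varphi=(\sqrt\rho/\mu)e^{-i\omega t}\sum_\ell(2\ell+1)i^\ell\phi_\ell(r)P_\ell(\cos\theta)$. With a dot denoting $d/d\tau$, where $\tau=\ln(2r/M)$,

$$\ddot\phi_\ell+\coth\tau\,\dot\phi_\ell+\left[r^2p^2-\ell(\ell+1)\right]\phi_\ell=0. \tag{1}$$

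The modes are ingoing at the horizon, $\phi_\ell\propto\tau^{-4i\bar\alpha}$. At infinity,

$$\phi_\ell\simeq\frac{S_\ell e^{i\theta_\ell}-e^{-i\theta_\ell}}{2ikr},\qquad \theta_\ell=kr+\beta\ln 2kr-\frac{\ell\pi}2, \tag{2}$$

which defines the scattering matrix $S_\ell$. Throughout, $n=\ell+1$ and $L=\ell+\frac12$.

## IV. Gravitational drag

In the steady state, the drag from a cloud of radius $r$ is the flux of $z$-momentum into the coordinate sphere of that radius [7]:

$$F=-r^2\oint d\Omega\,\sqrt{-g}\,T^j{}_z\,\frac{x^j}{r}\equiv\frac{4\pi\rho M^2}{v^2}\gamma^2(1+v^2)^2\,\mathcal K . \tag{3}$$

Positive $F$ opposes the motion of the BH. The coefficient $\mathcal K$ is the sum of the DF and accretion coefficients of Ref. [7], whose results are

$$\mathcal K\approx\begin{cases}\ln\Lambda-1-\mathrm{Re}\,\Psi(1+i\beta)+\mathcal A_{\rm U}, & \bar\alpha\ll1,\ \Lambda\gg1,\\ \mathrm{Cin}\,\Lambda+\Lambda^{-1}\sin\Lambda-1+\mathcal A_{\rm U}, & \beta\ll1,\\ \ln(\Lambda/\beta)-1+\chi+\mathcal A_{\rm p}, & \bar\alpha\gg1,\ \Lambda\gg\beta .\end{cases} \tag{4}$$

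Here $\Psi$ is the digamma function, $\mathrm{Cin}\,\Lambda=\int_0^\Lambda(1-\cos t)\,dt/t$, and

$$\mathcal A_{\rm U}=\frac{4v^3Z}{(1+v^2)^2},\qquad \mathcal A_{\rm p}=\frac{L_c^2}{4\beta^2},\qquad L_c^2=\bar\alpha^2\,\frac{8v^4+20v^2-1+(1+8v^2)^{3/2}}{2v^2}. \tag{5}$$

Geodesics with $L<L_c$ are captured. The others are deflected by an angle $\Theta(L)$, and

$$\chi(v)=\lim_{L'\to\infty}\left[\frac1{\beta^2}\int_{L_c}^{L'}L\sin^2\frac\Theta2\,dL-\ln\frac{L'}\beta\right]. \tag{6}$$

Our starting point is an exact evaluation of Eq. (3), valid at any radius outside the horizon (Appendix A):

$$\mathcal K=-\frac1{\beta^2}\sum_{\ell\ge0}n\,\mathrm{Im}\,w_\ell,\qquad w_\ell=h\left[(\dot\phi_\ell-\ell\phi_\ell)\big(\dot\phi_n+(n+1)\phi_n\big)^*+r^2p^2\phi_\ell\phi_n^*\right]. \tag{7}$$

The bilinears satisfy

$$\dot w_\ell=r^2\frac{d(hp^2)}{d\tau}\,\phi_\ell\phi_n^*-\dot h\left[\dot\phi_\ell\dot\phi_n^*+\ell(\ell+2)\phi_\ell\phi_n^*\right]. \tag{8}$$

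This is a curved-space form of the force sum rule of potential scattering [9].

## V. Analytic expressions

### A. All masses and cloud sizes

Our main result is that, for $r\gg M$,

$$\boxed{\ \mathcal K=\mathcal C(\beta,\Lambda)+\mathcal R(\bar\alpha,v)+O\!\left(\frac Mr\ln\frac rM\right)\ } \tag{9}$$

uniformly in $\bar\alpha>0$ and $0<v<1$ (Appendix C). The two terms are

$$\mathcal C(\beta,\Lambda)=2\int_0^{\Lambda/2}F_0(-\beta,x)^2\left(\frac1x-\frac2\Lambda\right)dx, \tag{10}$$

$$\mathcal R(\bar\alpha,v)=\sum_{n\ge1}n\left[\frac{1-\mathrm{Re}\,(S_{n-1}S_n^*)}{2\beta^2}-\frac1{n^2+\beta^2}\right], \tag{11}$$

where $F_\ell$ is the regular Coulomb wave function [10].

The function $\mathcal C$ is the Newtonian coefficient of Ref. [1], written in a manifestly positive form and evaluated at the relativistic $\beta$ and $\Lambda$. Its limits for large $\Lambda$ and for small $\beta$ are the DF terms in the first two lines of Eq. (4).

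The first part of the summand in Eq. (11) is the divergent series of Ref. [5]. We subtract its Coulomb value, as is done in the theory of stopping power [11]. The resulting terms fall off as $n^{-2}$, so no cutoff remains.

Equation (9) includes the region left open in Ref. [7], namely $\bar\alpha\gtrsim1$ and $\Lambda\lesssim\beta$. There $r\gg M$ forces $\beta\gg1$ and $N\gg1$, so $F_0^2$ can be replaced by its WKB mean, $\frac12(1+2\beta/x)^{-1/2}$. The BH force then reduces to the Kepler expression of Ref. [1],

$$\mathcal C\simeq\left(1+\frac{2\beta}\Lambda\right)\mathrm{arccosh}\left(1+\frac\Lambda{2\beta}\right)-\sqrt{1+\frac{4\beta}\Lambda}\, .$$

### B. Light scalars

For $\bar\alpha\ll1$ and any $v$, hence any $\beta$, Appendix B gives

$$\boxed{\ \mathcal R=\frac{1-\beta^2}{1+\beta^2}\,\mathcal A_{\rm U}+\frac23\bar\alpha^2(9+2v^2)\,\mathcal H(\beta)+O(\bar\alpha^2v^2\ln\bar\alpha)\ } \tag{12}$$

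with

$$\mathcal H(\beta)=\frac1{1+4\beta^2}\left[\frac{Z^2-1}{2\beta^2}-\frac{\pi^2}2-2\beta\,\mathrm{Im}\,\Psi'(1+i\beta)\right]. \tag{13}$$

The first line of Eq. (4) corresponds to $\mathcal R=\mathcal A_{\rm U}$. Equation (12) changes this in two ways.

First, the absorption term is multiplied by the cosine of the deflection angle of the lowest partial waves. For $\beta>1$ the absorbed wave would otherwise have been scattered backwards, so absorbing it lowers the drag.

Second, the $M^2/r^2$ part of the metric adds a term that is absent from Eq. (4). The two limits of the result are

$$\mathcal R\simeq\begin{cases}\mathcal A_{\rm U}+\dfrac{2\pi}3\,\dfrac{v(9+2v^2)}{1+v^2}\,\bar\alpha, & \beta\ll1,\\[2mm] \left(\dfrac{9\pi^2}4+3-8\pi\bar\alpha\right)v^2, & \beta\to\infty .\end{cases} \tag{14}$$

The new term exceeds the whole accretion term once $v^2$ falls below about $3\pi\bar\alpha/2$. For $\beta\gg1$ it is larger by a factor close to $1/\bar\alpha$.

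When $\Lambda$ is of order one, the remainder in Eq. (9) is as large as this correction. We therefore also give the complete next order for $\bar\alpha\to0$ at fixed $v$ and $\Lambda$:

$$\mathcal K=\mathcal C+\mathcal A_{\rm U}\left[1+2\beta\,\frac{\Lambda-\sin\Lambda}{\Lambda^2}\right]+\frac{\bar\alpha v}{1+v^2}\left[\tfrac32(4+v^2)\,G_1-v^2G_2\right]+O(\bar\alpha^2\ln\bar\alpha). \tag{15}$$

With $\mathrm{Si}$ the sine integral and $\Sigma=\mathrm{Si}\,\Lambda+\Lambda^{-1}\cos\Lambda+\Lambda^{-2}\sin\Lambda$,

$$\begin{aligned}G_1&=\left[\Sigma-\frac2\Lambda\right]+\frac\pi2\left[1-\frac{\mathrm{Si}\,\Lambda}\Lambda\right],\\ G_2&=\left[\frac\Sigma6-\frac{2(1-\cos\Lambda)}{3\Lambda^3}\right]+\frac\pi4\left[\frac13-\frac{\sin\Lambda-\Lambda\cos\Lambda}{\Lambda^3}\right].\end{aligned} \tag{16}$$

Both functions vanish at $\Lambda=0$. As $\Lambda\to\infty$ they tend to $\pi$ and $\pi/6$, which reproduces the first line of Eq. (14).

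### C. Heavy scalars

For $\bar\alpha\gg1$ at fixed $v$, Appendix D gives

$$\begin{aligned}\mathcal R={}&\chi+\mathcal A_{\rm p}-\frac{\lambda L_c}{\beta^2}\,\mathrm{Re}\left[\Gamma\!\left(1-\frac i\lambda\right)\left(\frac{\xi L_c}\lambda\right)^{i/\lambda}\sum_{m\ge1}\frac{\sin\left(2\pi mL_c-\frac{i\pi}{2\lambda}\right)}{(2\sinh\pi m\lambda)^{1-i/\lambda}}\right]\\&+O(\bar\alpha^{-2}\ln^2\bar\alpha).\end{aligned} \tag{17}$$

The constants refer to the unstable circular orbit, of areal radius $M/u_c$:

$$u_c=\frac{2v^2}{4v^2-1+\sqrt{1+8v^2}},\qquad \lambda=\sqrt{6u_c-1},\qquad \xi=\frac{8\lambda^6}{u_c^2(1-2u_c)}\left(\frac{\lambda-\sqrt{4u_c-1}}{\lambda+\sqrt{4u_c-1}}\right)^2. \tag{18}$$

The correction is the counterpart, for the force, of the known oscillations of the absorption cross section [12]. It carries an extra phase, logarithmic in $\bar\alpha$. There is no non-oscillatory term of order $1/\bar\alpha$. For $v\to1$ the oscillating term is at most $0.08/\bar\alpha$, while $\chi+\mathcal A_{\rm p}\approx3.3$ according to the fit for $\chi$ in Ref. [7].

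## VI. Discussion

Equation (9) separates the effect of the cloud size from that of the strong field. A waveform model needs only $\mathcal R(\bar\alpha,v)$, computed once, and the integral (10). Because $\mathcal R$ mixes absorption with deflection, the force is not obtained by adding an accretion term to the DF of a non-absorbing body.

We have closed forms for $\mathcal R$ at both ends of the mass range. In between it is given by the series (11), whose coefficients require solving Eq. (1). For $v\to1$, Eq. (12) gives $\mathcal R\simeq1+17\pi\bar\alpha/3$. Extrapolated, this reaches the geodesic value at $\bar\alpha\approx0.13$, in line with the transition scale seen in Ref. [7].

Reference [7] conjectured that $\chi$ becomes active only at much larger masses than $\mathcal A_{\rm p}$. Equation (17) does not support this, since the two terms emerge together with a small common correction. Appendix E discusses the comparison with simulations, which is not fully settled.

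The results assume a steady, non-self-interacting test field and a nonspinning BH. The finite part of the force also depends on the sphere and the momentum chosen in Eq. (3).

## Appendix A: The drag as a sum over modes

In isotropic coordinates,

$$\sqrt{-g}\,T^j{}_i=h\left[\mathrm{Re}\,\partial_j\varphi^*\partial_i\varphi-\tfrac12\delta_{ij}\left(|\nabla\varphi|^2-p^2|\varphi|^2\right)\right].$$

With $\zeta=\cos\theta$ we have $\partial_z=\zeta\partial_r+r^{-1}(1-\zeta^2)\partial_\zeta$, and only neighbouring multipoles couple in Eq. (3). Let

$$I=\oint\zeta P_\ell P_n\,d\Omega=\frac{4\pi n}{(2\ell+1)(2n+1)}.$$

The angular integrals of $(1-\zeta^2)P_\ell P_n'$, $(1-\zeta^2)P_nP_\ell'$ and $\zeta(1-\zeta^2)P_\ell'P_n'$ are $(\ell+2)I$, $-\ell I$ and $\ell(\ell+2)I$. Collecting terms gives $F=-(4\pi\rho/\mu^2)\sum n\,\mathrm{Im}\,w_\ell$, which is Eq. (7).

Put $U_-=\dot\phi_\ell-\ell\phi_\ell$ and $U_+=\dot\phi_n+(n+1)\phi_n$. Since $\coth\tau=1+\dot h/h$, Eq. (1) gives

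$$\dot U_-=-nU_--r^2p^2\phi_\ell-\frac{\dot h}h\dot\phi_\ell,\qquad \dot U_+=nU_+-r^2p^2\phi_n-\frac{\dot h}h\dot\phi_n .$$

Differentiating $w_\ell$ then yields Eq. (8). At infinity, Eq. (2) gives

$$-\mathrm{Im}\,w_\ell(\infty)=\tfrac12\left[1-\mathrm{Re}(S_\ell S_n^*)\right]. \tag{A1}$$

The Newtonian problem has $h=1$ and $r^2p^2=N^2$. With $x=kr$, its regular modes are $e^{i\sigma_\ell}f_\ell$, where

$$f_\ell=\frac{F_\ell(-\beta,x)}x,\qquad \sigma_\ell=\arg\Gamma(n-i\beta),\qquad \Delta_n\equiv\sigma_\ell-\sigma_n=\arctan\frac\beta n .$$

For these modes (A1) equals $\sin^2\Delta_n$, which gives the term subtracted in Eq. (11).

Define the density dipole $D=\sum n\,\mathrm{Im}(\phi_\ell\phi_n^*)$. In the Newtonian problem Eq. (8) reads $d\mathcal C/dx=2D/\beta$, with

$$x^2D=\beta\sum_\ell\frac{F_\ell F_n}{\sqrt{1+\beta^2/n^2}} .$$

The Coulomb recurrences [10, §33.4] imply $(F_\ell F_n)'=\sqrt{1+\beta^2/n^2}\,(F_\ell^2-F_n^2)$. The differentiated sum therefore telescopes:

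$$(x^2D)'=\beta F_0^2 . \tag{A2}$$

Two integrations from $x=0$ give Eq. (10).

## Appendix B: Drag on BHs in wave-like media

Here $\bar\alpha\ll1$. Define $r_1$ by $N(r_1)=1$. We use repeatedly

$$\bar\alpha^2\lesssim\frac M{r_1}\sim\kappa Z\lesssim\bar\alpha,\qquad \frac{\bar\alpha^2}\beta\sim\kappa,\qquad vZ\lesssim1 .$$

### 1. Phase shifts

In the variable $y=M\cosh\tau$, Eq. (1) is exactly

$$\left[(y^2-M^2)\phi_\ell'\right]'+\left[N^2(y)+V-\ell(\ell+1)\right]\phi_\ell=0,\qquad V=\bar\alpha^2(6+v^2)+\frac{8\bar\alpha^2M}{y-M}. \tag{B1}$$

The factor $[(y-M)/(y+M)]^{-2i\bar\alpha}$ removes the pole of $V$ and leaves a bounded potential of order $\bar\alpha^2$. Iterating outward from the horizon, and normalizing by Eq. (2), gives for $y\lesssim r_1$

$$\phi_0=e^{i\sigma_0}f_0(ky)\left(\frac{y-M}{y+M}\right)^{-2i\bar\alpha}\left[1+O(\bar\alpha^2\ln\bar\alpha)\right]. \tag{B2}$$

For $\ell\ge1$ the near-zone modulus is proportional to $P_\ell(y/M)$ at leading order. Flux conservation reads

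$$T_\ell\equiv1-|S_\ell|^2=-4khr\,\mathrm{Im}(\phi_\ell^*\dot\phi_\ell)=16\bar\alpha\kappa\,|\phi_\ell|^2_{y=M}. \tag{B3}$$

Since $f_0(0)^2=Z$, we recover Unruh's result, $T_0=4\beta^2\mathcal A_{\rm U}[1+O(\bar\alpha^2\ln\bar\alpha)]$. The higher modes have $T_\ell\lesssim\bar\alpha(\kappa Z)^{2\ell+1}$.

Write $S_\ell=e^{2i(\sigma_\ell+\hat\delta_\ell)}$ and $\delta_\ell=\mathrm{Re}\,\hat\delta_\ell$. Combining Eq. (B1) with the equation for $f=f_\ell(ky)$ gives the exact identity

$$\frac{e^{i(\sigma_\ell+\hat\delta_\ell)}\sin\hat\delta_\ell}k=\left[y^2f'\phi_\ell-(y^2-M^2)f\phi_\ell'\right]_{y=2M}+\int_{2M}^\infty\left(Vf\phi_\ell+M^2f'\phi_\ell'\right)dy .$$

Use the near-zone solution in the boundary term, and $\phi_\ell\to e^{i\sigma_\ell}f$ in the integral. This yields

$$\delta_\ell=\bar\alpha^2(6+v^2)I_\ell+\kappa^2J_\ell+O\!\left(\frac{\bar\alpha^2\kappa Z\ln\bar\alpha}{n^2}\right), \tag{B4}$$

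$$I_\ell=\int_0^\infty f_\ell^2\,dx,\qquad J_\ell=\int_0^\infty\left(\frac{df_\ell}{dx}\right)^2dx .$$

The remainder has three sources:

- The boundary term and the interval $y<2M$ contribute $O(\bar\alpha^2\kappa Z)$ to $\delta_0$, and $O[(\kappa Z)^{2\ell+1}]$ to the other phases.
- The pole term of $V$ contributes the remainder displayed in Eq. (B4).
- The second iteration contributes $O(\bar\alpha^4/n^2)$.

To find $I_\ell$, add a potential $\epsilon/x^2$ to the Coulomb problem. This replaces $\ell$ by $\nu=\ell-\epsilon/(2\ell+1)+O(\epsilon^2)$, and the phase becomes $\frac\pi2(\ell-\nu)+\arg\Gamma(\nu+1-i\beta)$. Its first-order change is $\epsilon I_\ell$. Hence, with $a_m=(m^2+\beta^2)^{-1}$,

$$I_\ell=\frac{Y_\ell}{2\ell+1},\qquad Y_\ell=\frac\pi2+\mathrm{Im}\,\Psi(n+i\beta)=\frac\pi2+\beta\sum_{m>\ell}a_m,\qquad Y_0=\frac{Z-1}{2\beta}.$$

### 2. The strong-field term

Expand Eq. (11) to first order in $T_0$ and $\delta_\ell$. The neglected terms are of order $\beta^{-2}\big[T_0^2+T_1+\sum n(\delta_\ell-\delta_n)^2\big]\lesssim\kappa^2$. Thus

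$$\mathcal R=\frac{T_0}{4\beta^2}\cos2\Delta_1+\frac1{\beta^2}\sum_\ell n\sin2\Delta_n\,(\delta_\ell-\delta_n)+O(\kappa^2).$$

The first term is the absorption term of Eq. (12). Since $n\sin2\Delta_n=2\beta n^2a_n$, summation by parts turns the second into $\sum W_\ell\delta_\ell$, with

$$W_\ell=2\beta(2\ell+1)\,a_\ell a_{\ell+1}.$$

The sum $\sum W_\ell I_\ell=2\beta\sum Y_\ell a_\ell a_{\ell+1}$ can be done exactly. We use

$$(1+4\beta^2)\,a_\ell a_{\ell+1}=a_\ell+a_{\ell+1}+2\left[(\ell+1)a_{\ell+1}-\ell a_\ell\right]$$

and $Y_{m-1}-Y_m=\beta a_m$. Then

$$\begin{aligned}(1+4\beta^2)\sum_\ell Y_\ell a_\ell a_{\ell+1}&=\frac{Y_0}{\beta^2}+\sum_{m\ge1}\frac{Y_{m-1}^2-Y_m^2}\beta+2\beta\sum_{m\ge1}ma_m^2\\&=\frac{Y_0}{\beta^2}+\frac{Y_0^2-\pi^2/4}\beta-\mathrm{Im}\,\Psi'(1+i\beta).\end{aligned}$$

Inserting $Y_0$ gives $\sum W_\ell I_\ell=\mathcal H(\beta)$.

For the gradient term we distinguish two cases.

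- If $\beta\le1$, then $W_0=2/\beta+O(\beta)$ and $J_0=\pi/6+O(\beta)$. The other weights are $O(\beta/\ell^3)$.
- If $\beta\ge1$, the turning-point estimate $J_\ell\lesssim(1+\beta/n)^2/n$ gives $\sum W_\ell J_\ell\lesssim1/\beta$.

Because $\mathcal H-\pi/\beta$ is bounded, in both cases $\sum W_\ell J_\ell=\mathcal H/3+O(1)$. The remainder of Eq. (B4), summed with the weights $W_\ell$, is $O(\kappa^2\ln\bar\alpha)$. Adding the pieces gives Eq. (12).

Post-Newtonian corrections to the drag from classical particles were studied by Lee [13]. Low-frequency phase shifts of a massless scalar are given in Ref. [14].

### 3. Clouds smaller than a wavelength

Let $M\ll r\le r_1$ and $\epsilon=M^2/r^2+\bar\alpha^2|\ln\bar\alpha|$. In this range $f_\ell\lesssim\sqrt Z\,(r/r_1)^\ell/(2\ell+1)!!$. The solutions above give

$$|\phi_\ell|=f_\ell\,[1+O(\epsilon)],\qquad \arg(\phi_\ell\phi_n^*)=\Delta_n+O(\bar\alpha^2+\bar\alpha M/r).$$

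Write $w_\ell=h\phi_\ell\phi_n^*\,b_\ell$. By Eq. (8), the Newtonian $b_\ell$ is real and of order $k\beta r$. The BH changes $\mathrm{Re}\,b_\ell$ by $O(\bar\alpha^2+\ell^2M^2/r^2)$. Since $Z\sin\Delta_n\lesssim\beta$, this change and the phase error each alter $\mathcal K$ by $O(\kappa r/r_1)$. The error in the moduli contributes $O(\epsilon)$.

The imaginary part of $b_\ell$ is fixed by Eq. (B3). Up to errors of the same order, only $\ell=0$ contributes, and it gives

$$\frac{T_0}{4\beta^2}\cos\Delta_1\,\frac{df_1/dx+2f_1/x}{f_0}=\mathcal A_{\rm U}\left[1+\frac{\beta f_1}{\sqrt{1+\beta^2}\,f_0}\right]+O(\epsilon).$$

Here we used the Coulomb recurrence. Since $\beta\mathcal A_{\rm U}\lesssim\kappa$, we conclude that

$$\mathcal K=\mathcal C+\mathcal A_{\rm U}+O(\kappa r/r_1+\epsilon). \tag{B5}$$

### 4. Next order at finite $\Lambda$

Fix $v$ and $x=kr$, and put $c_2=\frac32\bar\alpha^2(4+v^2)$. Then

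$$h=1-\frac{\kappa^2}{4x^2},\qquad \frac{hp^2}{k^2}=1+\frac{2\beta}x+\frac{c_2-\kappa^2/4}{x^2}+\dots$$

Summed over modes, the bracket multiplying $\dot h$ in Eq. (8) is the dipole of $r^2|\nabla\varphi|^2$. To the order needed, $|\nabla\varphi|^2$ can be replaced there by $\frac12\nabla^2|\varphi|^2+k^2|\varphi|^2$. With primes denoting $d/dx$, we find through order $\bar\alpha$

$$\beta^2\mathcal K'=\left(2\beta+\frac{2c_2}x\right)D+\frac{\kappa^2}{4x}\left[\frac{(x^2D)'}{x^2}\right]'. \tag{B6}$$

Matching to Eq. (B5) fixes the integration constant to be $\mathcal A_{\rm U}$.

In the terms with $c_2$ and $\kappa^2$, Eq. (A2) lets us set $(x^2D)'=\beta\sin^2x$. With $j_\ell$ the spherical Bessel functions, these terms integrate to

$$\frac{2c_2}\beta\int_0^\Lambda\frac{t-\sin t}{t^3}\,dt+\frac{\kappa^2}{4\beta}\int_0^{\Lambda/2}\frac{(j_0^2)'}x\,dx .$$

This gives the first brackets in Eq. (16).

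In the term $2\beta D$, the Newtonian dipole gives $\mathcal C$. Its correction at order $M^2$ is

$$\frac{T_0}4\,\frac{\cos x}x\,j_1+D_2,\qquad D_2=\sum_\ell n(\delta_\ell-\delta_n)\,j_\ell j_n .$$

Real changes of the radial profiles do not enter, because the dipole of a free wave vanishes mode by mode. The absorption part gives the factor multiplying $\mathcal A_{\rm U}$ in Eq. (15), since

$$\int_0^{\Lambda/2}\frac{\cos x}x\,j_1\,dx=\frac{\Lambda-\sin\Lambda}{\Lambda^2}.$$

For $D_2$ we evaluate the integrals in Eq. (B4) at $\beta=0$:

$$\delta_\ell=\frac\pi{2(2\ell+1)}\left[c_2+\frac{\kappa^2}{2(2\ell-1)(2\ell+3)}\right]=\frac\pi2\int_0^1\left(c_2-\frac{\kappa^2s^2}2\right)P_\ell(1-2s^2)\,ds . \tag{B7}$$

Now use $(x^2j_\ell j_n)'=x^2(j_\ell^2-j_n^2)$, the Legendre recurrence, and the addition theorem $\sum(2\ell+1)j_\ell^2P_\ell(1-2s^2)=j_0(2xs)$. The result is

$$(x^2D_2)'=\pi x^2\int_0^1s^2\left(c_2-\frac{\kappa^2s^2}2\right)j_0(2xs)\,ds .$$

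Two integrations show that $D_2$ contributes to $\mathcal K$ the amount

$$\frac\pi{2\beta}\int_0^1\left(c_2-\frac{\kappa^2s^2}2\right)\left[1-j_0(\Lambda s)\right]ds .$$

This gives the second brackets in Eq. (16) and completes Eq. (15).

## Appendix C: Dependence on the cloud size

We now derive the remainder in Eq. (9). For $r\ge M$, the definitions imply

$$2\bar\alpha^2\frac rM\le N^2\lesssim\bar\alpha^2\frac{r^2}{M^2},\qquad \frac{\bar\alpha^2}{\beta N}\le\frac Mr,\qquad 1\le\frac{d\ln N^2}{d\tau}\le2 . \tag{C1}$$

Suppose first that $N\le1$. Then $\bar\alpha^2$ and $\kappa$ are both $\lesssim M/r$, so Appendix B applies. Equation (12) gives $\mathcal R=\mathcal A_{\rm U}+O(\kappa)$, and Eq. (9) follows from Eq. (B5).

From now on $N\ge1$. The functions $g_\ell=\sqrt{khr}\,\phi_\ell$ obey

$$\ddot g_\ell+(N^2-L^2+q)g_\ell=0,\qquad q=r^2p^2-N^2+\frac1{4\sinh^2\tau}.$$

The perturbation $q$ and its $\tau$ derivatives are $O(\bar\alpha^2+M^2/r^2)$. By Eq. (C1), this is $O(\bar\alpha^2)$ where $N\gtrsim1$. The Newtonian modes $g_\ell^{\rm N}$ solve the same equation with $q=0$.

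Let $t_\ell$ be the change in the $\ell$th term of Eq. (7) between $r$ and infinity, and let $t_\ell^{\rm N}$ be its Newtonian value. Equations (A1) and (8) give

$$\mathcal K-\mathcal C-\mathcal R=-\sum_\ell(t_\ell-t_\ell^{\rm N}),\qquad t_\ell=\frac{2n}\beta\int_\tau^\infty\mathrm{Im}\left(g_\ell g_n^*+E_\ell\right)d\tau' . \tag{C2}$$

Here $E_\ell$ is bilinear in $(g_\ell,\dot g_\ell/N)$ and $(g_n,\dot g_n/N)^*$, with real coefficients of order $(M/r)(1+L^2/N^2)$. It is absent from $t_\ell^{\rm N}$.

**Envelopes.** Define $\tau_L$ by $N=L$. With $\hat\tau=\tau-\tau_L$,

$$N^2-L^2=L^2\left[be^{2\hat\tau}+(1-b)e^{\hat\tau}-1\right],\qquad 0\le b\le1 .$$

All masses and velocities thus belong to one compact family of potentials, each with a single simple turning point. This is why the estimates below are uniform.

The standard turning-point bounds [15] give $|g_\ell^{\rm N}|\lesssim m_L$ and $|\dot g_\ell^{\rm N}|\lesssim\max(N,L)\,m_L$, where

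$$m_L=\left(|N^2-L^2|+L^{4/3}\right)^{-1/4}.$$

For $\tau<\tau_L$ we include in $m_L$ a factor $\exp\big(-\frac12\int_\tau^{\tau_L}\sqrt{L^2-N^2}\,d\tau'\big)$. This is half the true decay rate, so it absorbs powers of $\hat\tau$. Direct integration and summation give

$$\int_\tau^\infty m_L^2\,d\tau'\lesssim\frac1{\max(N,L)},\qquad \sum_\ell\left(1+\frac{L^2}{N^2}\right)m_L^2\lesssim1 . \tag{C3}$$

We split the modes at $L_*=c_*\bar\alpha$, where $c_*$ is a large fixed number.

**Modes with $L\le L_*$.** These exist only if $\bar\alpha\gtrsim1$. By Eq. (C1) they have $L\ll N$ on and outside the sphere. The WKB form and $|S_\ell|\le1$ then give $|g_\ell|^2\lesssim1/N$, whatever happens near the horizon. Both $t_\ell$ and $t_\ell^{\rm N}$ are therefore $O(n/\beta N)$. Their sum over these modes is $\lesssim\bar\alpha^2/\beta N\le M/r$.

**Modes with $L>L_*$.** These turn in the weak field, where $q/L^2$ is a smooth perturbation of size $\varepsilon_L=\bar\alpha^2/L^2\ll1$. The extra phase, of order $\bar\alpha^2/L$, need not be small. We absorb it by the comparison-equation method [16]. Define $s_L(\tau)$ by

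$$\int^\tau\sqrt{N^2-L^2+q}\;d\tau'=\int^{\tau+s_L}\sqrt{N^2-L^2}\;d\tau',$$

with each integral starting at its own turning point.

Since the turning point is simple, $s_L$, its $\tau$ derivatives and $L\partial_Ls_L$ are $O(\varepsilon_L)$ near it. They decay as $L/N$ outside it and grow at most linearly in $|\hat\tau|$ under the barrier. In particular,

$$s_{L+1}-s_L=O\!\left(\frac{\varepsilon_L}{\max(N,L)}\right). \tag{C4}$$

The function $(1+\dot s_L)^{-1/2}g^{\rm N}_\ell(\tau+s_L)$ solves the BH equation up to a Schwarzian term of order $\varepsilon_L$. Volterra iteration with Eq. (C3) shows that this term changes the solution by $O(\varepsilon_Lm_L)$.

The region deep under the barrier adds some of the irregular solution. There is no well behind the barrier, so the horizon condition enters with the penetration factor $(\mathrm{const}\cdot\bar\alpha/L)^{2L}$. For $\ell\ge1$ this is $\lesssim\varepsilon_L$, as is the effect of the $M^2/r^2$ part of $q$. For $\ell=0$, Eqs. (B3) and (B4) give the same bound. Therefore

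$$g_\ell(\tau)=e^{i\vartheta_L}g_\ell^{\rm N}(\tau+s_L)+O(\varepsilon_L)\,m_L(\tau+s_L).$$

The real phase $\vartheta_L=\lim_{\tau\to\infty}Ns_L$ satisfies $\vartheta_L-\vartheta_{L+1}=O(\varepsilon_L)$. This also shows that the terms of Eq. (11) decay as $n^{-2}$.

By Eq. (C4), the same shift can be used in two neighbouring modes:

$$(g_\ell g_n^*)(\tau)=(g_\ell^{\rm N}g_n^{{\rm N}*})(\tau+s_L)+O(\varepsilon_Lm_L^2).$$

The imaginary part of the Newtonian product is $\lesssim m_L^2\sin\Delta_n$. After the change of variable $\tau'\to\tau'+s_L$ in Eq. (C2), three contributions remain.

1. The $O(\varepsilon_L)$ errors, including the Jacobian, sum to at most a constant times
$$\frac{\bar\alpha^2}\beta\sum_{L>L_*}\frac1{L\max(N,L)}\lesssim\frac{\bar\alpha^2}{\beta N}\left[1+\ln\frac N{\max(1,L_*)}\right]\lesssim\frac Mr\ln\frac rM .$$

2. The displaced lower limit contributes $\min(1,n/\beta)\int m_L^2\,d\tau'$ over an interval of length $|s_L|$. For $L\le N/2$ this is $\lesssim n\varepsilon_L/\beta N$, which is covered by item 1. For $L>N/2$ every interval has length $\lesssim\bar\alpha^2/N^2$. The second bound in Eq. (C3) then gives a total $\lesssim\bar\alpha^2/N^2\lesssim M/r$.

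3. Since $\sin\Delta_n+\varepsilon_L\lesssim\beta/n$, the terms $E_\ell$ contribute
$$\lesssim\int_\tau^\infty\frac M{r'}\sum_\ell\left(1+\frac{L^2}{N^2}\right)m_L^2\,d\tau'\lesssim\frac Mr .$$

Together with the bound for $L\le L_*$, these estimates give Eq. (9).

## Appendix D: Approach to the particle limit

We first need the strong-deflection limit of $\Theta$, which is known [17]. With $u$ equal to $M$ divided by the areal radius, the critical orbit obeys

$$\left(\frac{du}{d\phi}\right)^2=(u-u_c)^2(2u+4u_c-1).$$

Raising $L$ to $L_c(1+\epsilon)$ lowers the right-hand side at $u_c$ by $2\epsilon u_c^2(1-2u_c)$. The turning point is then $u_c-d$, where $\lambda^2d^2=2\epsilon u_c^2(1-2u_c)$.

We integrate the critical orbit from $u=0$ and match it to the quadratic approximation near $u_c$. The angle swept up to the turning point is

$$\frac1\lambda\ln\left[\frac{4\lambda^2}d\,\frac{\lambda-\sqrt{4u_c-1}}{\lambda+\sqrt{4u_c-1}}\right].$$

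Hence $\Theta=\lambda^{-1}\ln(\xi/\epsilon)-\pi+O(\epsilon\ln\epsilon)$, with $\xi$ as in Eq. (18).

Away from $L_c$, WKB theory gives $S_{n-1}S_n^*\simeq e^{i\Theta(n)}$ for $n>L_c$, and an exponentially small value for $n<L_c$. Inserting this in Eq. (11) and replacing the sum by an integral gives $\chi+\mathcal A_{\rm p}$, by Eqs. (5) and (6). The WKB and Euler–Maclaurin corrections from these regions are $O(\beta^{-2})$.

Near $L_c$ we use the reflection amplitude of a parabolic barrier [18]. Up to a phase smooth in $L$, it is

$$\frac{e^{\pi\varepsilon/2}}{\sqrt{2\pi}}\,\Gamma\!\left(\tfrac12+i\varepsilon\right),\qquad \varepsilon\simeq\frac{L-L_c}\lambda .$$

Put $\eta=(n-L_c)/\lambda$ and $a=\frac12-\frac i{2\lambda}$. Taking $L=n\mp\frac12$ gives

$$S_{n-1}S_n^*\simeq-\left(\frac{\xi L_c}\lambda\right)^{i/\lambda}\Phi(\eta),\qquad \Phi(\eta)=\frac{e^{\pi\eta}}{2\pi}\Gamma(a+i\eta)\Gamma(a-i\eta), \tag{D1}$$

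with relative corrections of order $(1+|\eta|)\ln L_c/L_c$. The prefactor is fixed by matching to $e^{i\Theta}$, using $\Phi=\eta^{-i/\lambda}[1+O(\eta^{-2})]$ for $\eta\gg1$.

We now apply Poisson summation to $\sum nS_{n-1}S_n^*$. The required transform is [10, Eq. (5.13.2)], continued analytically in $a$ and $s$:

$$\int_{-\infty}^\infty\Phi(\eta)e^{-s\eta}\,d\eta=\frac{\Gamma(2a)}{[2\sin(s/2)]^{2a}},\qquad 0<\mathrm{Re}\,s<2\pi .$$

The corresponding geodesic integral, over $\eta>0$, is $\Gamma(2a)s^{-2a}$. The difference vanishes as $s\to0$, so the zeroth Poisson term gives no correction at order $1/\bar\alpha$.

The terms $\pm m$ have $s=0^+\mp2\pi im\lambda$. Together they contribute

$$2\lambda L_c\left(\frac{\xi L_c}\lambda\right)^{i/\lambda}\Gamma(2a)\,\frac{\sin\left(2\pi mL_c-\frac{i\pi}{2\lambda}\right)}{(2\sinh\pi m\lambda)^{2a}} .$$

Multiplying the real part by $-1/2\beta^2$ gives the oscillating term of Eq. (17).

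The largest error comes from the corrections to Eq. (D1), integrated against the $\eta^{-2}$ tail up to $\eta\sim L_c$. It is $O(\ln^2L_c)$ in the sum, and hence $O(\bar\alpha^{-2}\ln^2\bar\alpha)$ in $\mathcal R$.

## Appendix E: Comparison to previous results

**Radial integrations.** Vicente and Cardoso [5] compared their approximation to $1-\mathrm{Re}(S_\ell S_{\ell+1}^*)$ with numerical solutions. They report errors of at most 5% for $\bar\alpha\le0.01$, and an underestimate of about 20% at $\bar\alpha/(\ell+1)\approx0.05$.

For $\ell=0$ and $v\to1$, Eq. (B7) gives $\delta_0-\delta_1=12\pi\bar\alpha^2/5$. This raises that quantity by the fraction $6\pi\bar\alpha/5$, which is 4% and 19% at the two frequencies. The sign and size agree, although they do not state the velocity used in their test.

**Simulations in boosted isotropic coordinates.** Let $\bar t,\bar x$ be BH-frame coordinates, with the BH moving along $\bar x$. The translation generator of the simulation coordinates of Ref. [7] is then $\gamma(\partial_{\bar x}-v\partial_{\bar t})$. The steady flux of its charge, per unit simulation time, is $F_{\bar x}+v\,dM/d\bar t$; compare Eq. (66) of Ref. [5]. Such a flux measures $\mathcal K$ minus the accretion coefficient.

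In a steady state the diagnostic of Ref. [7] appears to us to equal this flux, although Appendix A of that paper argues that the extra term cancels. If our reading is right, the heavy-scalar data contain $\chi$ without $\mathcal A_{\rm p}$, whereas the mixture that fitted them contains $\mathcal A_{\rm p}$ without $\chi$. The two are close: at $v=0.8$, $\chi\approx1.47$ and $\mathcal A_{\rm p}\approx1.40$. We have not tested this explanation.

**Simulations in Kerr–Schild coordinates.** Wang et al. [8] use the BH-frame generator. They report agreement with the first line of Eq. (4) at $M\mu=0.05$ and $r=900M$, for $v$ up to about $0.7$. At $v=0.6$, Eq. (12) raises the predicted $\mathcal K$ from about $4.5$ to $5.1$. Their extraction surfaces are not the spheres of Eq. (3), and we have not determined whether this accounts for the difference. A numerical evaluation of Eq. (7) would test our expansions directly.
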